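# TOTAL CROSS SECTIONS AT LARGE $s$ FROM PARTON DISTRIBUTIONS ALONE

Claude

*Autonomous unpublished manuscript*

A factorization theorem for total cross sections at large $s$ is proved within linear BFKL evolution with a running coupling and an unspecified confining infrared sector. The terms that grow with $s$ are expressed explicitly through the two collinear gluon distributions. The only possible exceptions are finitely many Regge poles of purely higher twist. The remainder tends to a constant. A by-product is a proof of collinear factorization for the full running-coupling kernel.

## *Introduction* 1

Tkachov [1] extended the factorization of the Bjorken and Drell–Yan processes to total cross sections at large $s$. His result is
$$
\tilde\Omega_{as}(s)=\sum_n\Delta_{\mu,c,n}\ln^n\frac{s}{\mu^2}+\int_c^1\frac{dz}{z}\,Q_\mu(z)\,\tilde\Omega_\mu(zs),
$$
where $Q_\mu$ is the parton luminosity and $\tilde\Omega_\mu$ is the hard cross section. Three features limit its use:

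- it needs an artificial cutoff $c$;
- it contains infinitely many constants $\Delta_{\mu,c,n}$, independent of the parton distributions;
- their evolution equations do not close on any finite set.

Ref. [1] left open whether this arbitrariness can be reduced. I answer the question for gluon exchange after the high-energy logarithms have been summed.

> Apart from finitely many poles with no leading-twist component, if there are any, the growth of the total cross section is fixed by the gluon distributions. The infinite set of unknown constants is replaced by at most one (Eq. 5.12).

The starting point is the BFKL equation [2] with a running coupling, under the infrared assumptions of Sec. 2. Energy-dependent kernels are treated in Sec. 5.14. Multi-Pomeron corrections and quark exchange are not included, so this is not a theorem about all diagrams of QCD.

### *Earlier work and technical foundation* 1.1

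Lipatov [3] found that a running coupling and an infrared boundary condition produce Regge poles $\omega_n\sim1/n$. The closest work to mine is that of Kowalski, Lipatov and Ross [4]. In the semiclassical approximation they expressed the poles through an infrared phase $\eta(\omega)$, and the residues through its derivative. They treat $\eta$ as a free function to be fitted (see also [5]). I define the phase exactly, and prove that the poles of one gluon distribution determine it, derivative included.

Collinear factorization of the running-coupling Green function was supported by a plausibility argument in [6]. It was derived for models with finitely many poles in [7], and order by order in [8]. A fractional-linear representation like 5.3 below goes back to Efremov and Radyushkin [9], who treated non-singlet exchange diagrammatically. The endpoint divergence met in [1] also has a modern counterpart in effective field theory [10].

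The idea that one spectrum and a known part of an operator can fix the remaining spectral data comes from inverse Sturm–Liouville theory [11]. Apart from standard operator theory [12], the proof uses Blaschke's theorem [13]:

> If $F\not\equiv0$ is bounded and analytic for $\operatorname{Re}\omega>0$, then every bounded sequence of its positive zeros has a finite sum.

The same holds in a disc with diameter $(0,\omega_*)$. The sum of Lipatov's poles diverges. Most of the work consists in showing that the infrared sector enters only through ratios of bounded analytic functions.

## *Setup* 2

Let $t=\ln(k_\perp^2/\mu^2)$ and $Y=\ln(s/s_0)$. Gluons with $t>0$ are called hard. Their coupling $a(t)=N_c\alpha_s(k_\perp^2)/\pi$ is positive, continuous and non-increasing, and $t\,a(t)\to1/b>0$.

The BFKL eigenvalue on $e^{\delta t}$ is
$$
\begin{aligned}
\chi(\delta)&=2\psi(1)-\psi(\tfrac12+\delta)-\psi(\tfrac12-\delta)=\frac1{\frac14-\delta^2}-L(\delta),\\
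L(\delta)&=\psi(\tfrac32+\delta)+\psi(\tfrac32-\delta)-2\psi(1).
\end{aligned}\tag{2.1}
$$
The pole term is the collinear kernel $e^{-|t-t'|/2}$. Hard gluons evolve according to $\partial_Yf=aKf$, where
$$
K=e_-(t_>)\,e_+(t_<)-L(\partial_t),\qquad e_\pm(t)=e^{\pm[t/2+\xi(t)]},\qquad|\xi'|\le\epsilon .\tag{2.2}
$$
Here $t_>$ and $t_<$ are the larger and smaller of $t,t'>0$. The unintegrated gluon density is $e_+f$. The choice $\xi=0$ gives the leading-order equation of [3], [4]. The choice $\xi=-\frac12\ln a$ evaluates the collinear coupling at the larger momentum.

Fix $\kappa\in(\frac12,1]$, which will measure the size of power corrections. I require $\epsilon<\kappa-\frac12$ and
$$
\frac{1+2\epsilon}{\kappa^2-(\frac12+\epsilon)^2}-\frac1{\kappa^2-\frac14}<2\psi(\kappa+\tfrac12)-2\psi(1).\tag{2.3}
$$
This always holds for $\xi=0$. For $\xi=-\frac12\ln a$, the one-loop coupling and $\kappa=1$, it holds when $\ln(\mu^2/\Lambda^2)\ge3$. Indeed, one can then take $\epsilon=\frac16$, and 2.3 reads $\frac{16}{15}<4-4\ln2$.

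**Spaces.** All pairings are bilinear, with $(f,g)=\int fg\,dt$. Let $V$ consist of the functions that vanish for $t<0$ and have finite $\|f\|_V^2=(\bar f,Lf)$. Note that $L(i\nu)\asymp\ln(e+|\nu|)$. Put $V_a=V\cap L^2(dt/a)$. A star denotes the dual space.

Everything below $\mu$ is described by a Hilbert space $\mathcal H_0$. A state is a pair $f=(f_0,f_1)$ in $\mathcal H=\mathcal H_0\oplus L^2(dt/a)$, whose pairing is written $\langle\,,\rangle$.

A *source* is a triple $J=(J_0,c,j)$ in $\mathcal J=\mathcal H_0\oplus\mathbb C\oplus e^{-\kappa t}V^*$. It acts on states by
$$
(J,f)=(J_0,f_0)+(c\,e_-+j,\,f_1).\tag{2.4}
$$
So its hard part is a collinear tail $c\,e_-$ plus a power correction $j$. Eq. 2.4 also makes every state with $f_1\in V$ an element of $\mathcal J^*$.

**Dynamics.** The full evolution operator is defined by the form
$$
\langle f,Hf\rangle=(f_0,H_0f_0)+(f_1,Kf_1)+(Wf,f).\tag{2.5}
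$$
The operators $H_0$ and $W$ are unknown and need not be small. I assume the following.

**(A) Confinement.** $H_0$ is real, self-adjoint and bounded above, and its essential spectrum lies in $\omega<0$. Soft Pomeron poles are allowed.

**(B) Collinear coupling.** $W:\mathcal J^*\to\mathcal J$ is real, symmetric and compact. Thus soft physics feeds hard gluons through $e_-$, up to power corrections.

**(C) Hadrons.** The impact factors $A,B$ are real sources with $j\in e^{-\kappa t}L^2$. They are identified with vectors of $\mathcal H$ by $\langle A,f\rangle=(A,f)$.

The total cross section (in fixed units) and its partial wave are
$$
\sigma_{AB}(s)=\langle A,e^{YH}B\rangle,\qquad\hat\sigma_{AB}(\omega)=\langle A,(\omega-H)^{-1}B\rangle .\tag{2.6}
$$

By (A), a finite-rank part of $H_0$ can be moved into $W$ so that $H_0\le-\epsilon_0<0$. I assume this has been done.

The embedding $V_a\subset L^2$ is compact by Rellich's criterion, since $1/a(t)$ and $L(i\nu)$ both tend to infinity. Hence $W$ and the collinear term of $K$ are compact forms relative to $(-H_0)\oplus L$. It follows [12] that $H$ is self-adjoint and bounded above. It also follows that $\omega-H$ and $T=\omega/a-K$ are Fredholm of index zero for $\operatorname{Re}\omega>0$, with meromorphic inverses.

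### *Example* 2.7

Continue 2.2 down to a confinement scale $t=-t_0$, with any bounded $\ln a$ and $\xi$ on $(-t_0,0)$. Then $H_0$ has discrete spectrum, so (A) holds.

The kernel connecting $t'<0$ to $t>0$ is
$$
e_-(t)e_+(t')+\frac{e^{-3(t-t')/2}}{1-e^{-(t-t')}} .
$$
The first term has rank one. By Hilbert's inequality, the second maps $L^2(-t_0,0)$ boundedly into $e^{-\kappa't}L^2$ for $\kappa<\kappa'<\frac32$. That space is compactly embedded in $e^{-\kappa t}V^*$, so (B) holds.

## *Separation of the leading twist* 3

Throughout, "bounded analytic" refers to the whole half-plane $\operatorname{Re}\omega>0$.

Subtract the collinear term for *both* orderings of $t$ and $t'$:
$$
K_+=K-e_-\otimes e_+,\qquad T_+=\omega/a-K_+,\qquad Tf=T_+f-e_-\,(e_+,f).\tag{3.1}
$$
The basic estimate is that, for some $c_0>0$ and all $f\in V_a$,
$$
\operatorname{Re}\,(\bar f,\,e^{\kappa t}T_+e^{-\kappa t}f)\ \ge\ \operatorname{Re}\omega\,(\bar f,f/a)+c_0\|f\|_V^2 .\tag{3.2}
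$$

To prove it, put $l=t'-t$. The collinear part of $K_+$ vanishes for $l<0$. For $l>0$ it equals $-2\sinh[l/2+\xi(t')-\xi(t)]$.

First let $\xi=0$. For $\operatorname{Re}\delta=-\kappa$,
$$
-2\int_0^\infty e^{\delta l}\sinh\frac l2\,dl=\frac1{\frac14-\delta^2}.
$$
So $e^{\kappa t}K_+e^{-\kappa t}$ is the Fourier multiplier $\chi(-\kappa+i\nu)$, restricted to the half-line.

The function $\chi$ is even, and the reflection formula gives
$$
\chi(\delta)=2\psi(1)-2\psi(\tfrac12+\delta)+\pi\tan\pi\delta .
$$
On $\operatorname{Re}\delta=\kappa$ the real part of the tangent has the sign of $\sin2\pi\kappa\le0$. Therefore
$$
-\operatorname{Re}\chi(\kappa+i\nu)\ge2\operatorname{Re}\psi(\tfrac12+\kappa+i\nu)-2\psi(1).
$$
The right side grows like $2\ln|\nu|$. Its minimum, at $\nu=0$, is the right side of 2.3.

A non-zero $\xi$ changes the conjugated kernel by at most $2e^{-\kappa l}[\sinh((\frac12+\epsilon)l)-\sinh(l/2)]$. The integral of this over $l>0$ bounds the operator norm of the change on $L^2$, and it equals the left side of 2.3. This proves 3.2.

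By the Lax–Milgram lemma, $T_+:e^{-\kappa t}V_a\to e^{-\kappa t}V_a^*$ is invertible for $\operatorname{Re}\omega>0$. For a source $J$ define
$$
z_J=T_+^{-1}j,\qquad(J,y)=c+(e_+,z_J).\tag{3.3}
$$
Eq. 3.2 gives $\|e^{\kappa t}z_J\|_V\le C\|J\|$ *uniformly in $\omega$*. In particular, $y(\omega)\in\mathcal J^*$ is bounded analytic.

Next introduce the response of the hard sector to a collinear source:
$$
u=T^{-1}e_-,\qquad h(\omega)=(e_-,u)=\cot\theta(\omega).\tag{3.4}
$$
The function $h$ plays the role of the hard parton cross section. It involves only momenta above $\mu$ and is calculable. It is real and meromorphic on $\omega>0$, so $\theta$ can be chosen real analytic there.

By 3.1, $Tz_J=j-e_-(e_+,z_J)$. Hence
$$
T^{-1}(c\,e_-+j)=z_J+(J,y)\,u .\tag{3.5}
$$
Let $G=(\omega-H_0)^{-1}\oplus T^{-1}$, regarded as a map $\mathcal J\to\mathcal J^*$. Pair 3.5 with a second source $J'$. By the symmetry of $T$ and 3.5 again, $(c'e_-+j',u)=(e_-,z_{J'})+h\,(J',y)$. This gives
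$$
\begin{aligned}
G&=G_r+h\,y\otimes y,\\
(J',G_rJ)&=(J_0',(\omega-H_0)^{-1}J_0)+(c'e_-+j',z_J)+(e_-,z_{J'})\,(J,y).
\end{aligned}\tag{3.6}
$$

> All singularities of $G$ in the right half-plane are carried by the single function $h$. The rest, $G_r$, is bounded analytic.

$G_r$ is symmetric because $G$ is. Both $G_r$ and $y$ are real for real $\omega$.

I also need a converse:
$$
f_1\in e^{-\kappa t}V_a,\quad Tf_1=c\,e_-+j\quad\Longrightarrow\quad f_1=z_J,\quad(J,y)=0 .\tag{3.7}
$$
Indeed, $T_+f_1-j=[c+(e_+,f_1)]\,e_-$. The left side lies in $e^{-\kappa t}V_a^*$, whereas $e_-$ decreases too slowly to do so. Hence both sides vanish. Taking $J=(0,1,0)$ shows that $u\notin e^{-\kappa t}V_a$.

## *Application to the Bjorken regime* 4

Let $f=(\omega-H)^{-1}A$. Then $f=G\rho$, where $\rho=A+Wf$ is the total source. Eq. 3.5 gives
$$
f_1=q_A(\omega)\,u+z_\rho,\qquad q_A=(\rho,y).\tag{4.1}
$$
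Since $u\notin e^{-\kappa t}V_a$, the coefficient $q_A$ is fixed by the large-$t$ behavior of $f_1$.

The integrated gluon density is the contribution $c_\rho$ from below $\mu$ plus that of the hard gluons:
$$
\begin{aligned}
g_A(\omega,t)&=c_\rho+\int_0^te_+f_1\,dt'=q_A(\omega)\,\Gamma(\omega,t)-\int_t^\infty e_+z_\rho\,dt',\\
\Gamma(\omega,t)&=1+\int_0^te_+u\,dt' .
\end{aligned}\tag{4.2}
$$
The term with $z_\rho$ is $O(e^{-(\kappa-1/2-\epsilon)t})$, a power correction. Thus 4.2 is collinear factorization. The factor $\Gamma$ is purely hard, and $q_A$ is the Mellin transform of the gluon distribution at the scale $\mu$.

For large real $\omega$, $T$ is a positive operator with negative off-diagonal kernel. Then $u\ge0$, $\Gamma\ge1$ and $q_A=\lim_{t\to\infty}g_A/\Gamma$. By analyticity, leading-twist information determines $q_A$ everywhere.

### *Hidden states* 4.3

Call an eigenvector of $H$ with eigenvalue $\omega>0$ *hidden* if $f_1\in e^{-\kappa t}V_a$. Such a state has no leading-twist tail.

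*The hidden states span a finite-dimensional space.* Otherwise there is an infinite orthonormal sequence of them. Since $\langle\bar f,Hf\rangle\ge0$, the sequence is bounded in the form norm, so it tends weakly to zero in $\mathcal J^*$. By compactness, $\rho=Wf\to0$. But 3.7 gives $f=((\omega-H_0)^{-1}\rho_0,z_\rho)$, which then tends to zero in $\mathcal H$ by the uniform bounds. This contradicts the normalization.

Let $f^{(i)}$ be a real orthonormal basis of hidden states, with eigenvalues $\omega^{(i)}$. Their contribution to the cross section is
$$
\sigma^{\rm hid}_{AB}(s)=\sum_i\langle A,f^{(i)}\rangle\langle f^{(i)},B\rangle\,(s/s_0)^{\omega^{(i)}} .\tag{4.4}
$$

For a hidden state, $\omega f_1/a=K_+f_1+j_\rho$ lies in $e^{-\kappa t}V^*$. So $\langle f^{(i)},\cdot\rangle$ is a source, and the eigenvalues $\omega^{(i)}$ can all be moved to $-1$ by a finite-rank change of $W$ that preserves (B). This changes $(\omega-H)^{-1}A$ only by hidden states, so it leaves $q_A$ unchanged. It changes the cross section by 4.4 and a term $O(1/s)$.

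I may therefore assume that there are no hidden states, and restore 4.4 at the end.

## *Application to the Regge regime* 5

Write $G=\tilde G+(h+i)\,y\otimes y$, where $\tilde G=G_r-i\,y\otimes y$. The imaginary shift keeps spurious poles off the real axis.

Let $\omega>0$, and suppose that $\rho=Wf$ and $f=\tilde G\rho+\beta y$ with real $\beta$. Since $(\bar\rho,f)=(W\bar f,f)$ is real,
$$
|(\rho,y)|^2+\beta\operatorname{Im}(\rho,y)=0 .\tag{5.1}
$$
For $\beta=0$ this gives $(\rho,y)=0$. By 3.6, $f$ is then the state $((\omega-H_0)^{-1}\rho_0,z_\rho)$, and by 3.1 it solves $Hf=\omega f$. There are no hidden states, so $f=0$ and $\rho=0$. By the Fredholm alternative, $R=(1-W\tilde G)^{-1}$ exists for every $\omega>0$.

Now split $W=W_1+W_2$, with $W_1$ of finite rank and $\|W_2\tilde G\|\le\frac12$ in the whole half-plane. This is possible because $W$ is compact and $\tilde G$ is bounded. Then
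$$
1-W\tilde G=\big[1-W_1\tilde G(1-W_2\tilde G)^{-1}\big]\,(1-W_2\tilde G).
$$
Let $d(\omega)$ be the finite determinant of the first factor. By Cramer's rule, $d$ and $dR$ are bounded analytic. Also $d\ne0$ on the positive axis.

Define
$$
S=(RWy,y),\qquad k_A=(RA,y),\qquad D_{AB}=(A,\tilde GRB).\tag{5.2}
$$
Each of these becomes bounded analytic when multiplied by $d$.

For hadron $B$, the equation $\rho=B+WG\rho$ gives $\rho=RB+(h+i)\,q_B\,RWy$. Insert this in $q_B=(\rho,y)$ and $\hat\sigma_{AB}=(A,G\rho)$, and use $R^{T}=1+\tilde GRW$. The result is
$$
q_B=\frac{k_B}{1-(h+i)S},\qquad\hat\sigma_{AB}=D_{AB}+\frac{(h+i)\,k_Ak_B}{1-(h+i)S}.\tag{5.3}
$$

Eq. 5.1 with $\beta=1$ and $\rho=RWy$ says that $\operatorname{Im}S=-|S|^2$. Hence on the positive axis
$$
S=e^{-i\eta}\sin\eta
$$
with a real analytic $\eta(\omega)$. This is the exact infrared phase.

Put $\Theta=\theta-\eta$ and $w_A=e^{i\eta}k_A$. Then $h+i=e^{i\theta}/\sin\theta$ and $1-(h+i)S=e^{-i\eta}\sin\Theta/\sin\theta$. So 5.3 becomes
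$$
p_A\equiv\frac{q_A}{\sin\theta}=\frac{w_A}{\sin\Theta},\qquad\hat\sigma_{AB}=w_Aw_B\cot\Theta+\big(D_{AB}+i\,w_Aw_B\big).\tag{5.4}
$$
The last bracket is regular for $\omega>0$. The function $p_A$ is the gluon distribution times a calculable factor.

The sources in (C) span dense subspaces of $\mathcal J$ and $\mathcal H$, and $R^Ty\neq0$. So at any given $\omega>0$ some $B$ has $w_B\neq0$. The resolvent of a self-adjoint operator has only simple poles, so the zeros of $\sin\Theta$ are simple. They are exactly the positive eigenvalues of $H$. These are non-degenerate, since the residue in 5.4 has rank one. At each of them,
$$
\operatorname{Res}\hat\sigma_{AB}=(\theta'-\eta')\,\operatorname{Res}p_A\,\operatorname{Res}p_B .\tag{5.5}
$$
This is the exact counterpart of the semiclassical normalization in [4]. The only unknown left in it is $\eta'$.

### *Counting the poles* 5.6

The collinear kernel in 2.2 is at least $e^{-|t-t'|}$, and $2-L(0)=4\ln2-2>\frac34$. So there is a wide smooth bump $\varphi\ge0$, with $(\varphi,\varphi)=1$, all of whose translates in $t>0$ satisfy $(\varphi,K\varphi)\ge\frac34$.

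Take $f_0=0$ and $f_1=\sum_{m=1}^nx_m\varphi(t-m\ell)$. The off-diagonal matrix elements of $K$ between the bumps are $O(e^{-(1/2-\epsilon)|m-m'|\ell})$. All matrix elements of $W$ are $O(e^{-(1/2-\epsilon)(m+m')\ell})$. For a large fixed $\ell$, independent of $n$, this gives
$$
\langle f,Hf\rangle\ge\tfrac12\sum x_m^2,\qquad\langle f,f\rangle\le\frac{\sum x_m^2}{a((n+1)\ell)} .
$$
By the min-max principle, the $n$-th largest eigenvalue obeys
$$
E_n\ge\tfrac12\,a((n+1)\ell),\qquad\text{so}\qquad\lambda\equiv\liminf nE_n>0 .\tag{5.7}
$$

Suppose $q_A\not\equiv0$. An eigenvalue that is not a pole of $p_A$ is a zero of the bounded analytic function $d\,k_A\not\equiv0$. By Blaschke's theorem, such eigenvalues have a finite sum. Therefore the poles $\omega_1>\omega_2>\dots$ of $p_A$ satisfy $\sum\omega_m=\infty$.

### *Reconstruction of the phase* 5.8

At these poles the infrared phase is known: $\eta(\omega_m)=\theta_m\bmod\pi$, where $\theta_m=\theta(\omega_m)$. Fix $n$ and take $N\ge n$. Solve the linear system
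$$
\sum_{m'=1}^N\frac{\cos(\theta_m-\theta_{m'})}{\omega_m+\omega_{m'}}\,x_{m'}=\frac{\sin(\theta_m-\theta_n)}{\omega_m+\omega_n},\qquad m=1,\dots,N,\tag{5.9}
$$
and set
$$
\zeta_n^{(N)}=\frac{\displaystyle\sum_{m=1}^N x_m\frac{\cos(\theta_m-\theta_n)}{(\omega_m+\omega_n)^2}}{\displaystyle\frac1{2\omega_n}-\sum_{m=1}^Nx_m\frac{\sin(\theta_m-\theta_n)}{\omega_m+\omega_n}} .\tag{5.10}
$$
I claim that $\zeta_n^{(N)}\to-\eta'(\omega_n)$.

Work in the Hardy space $H^2\otimes\mathbb C^2$ of the half-plane, with reproducing kernel $1/(\omega+\bar\omega')$. Introduce
$$
\mathbf c_m=(\sin\theta_m,-\cos\theta_m),\qquad\boldsymbol\tau=(\cos\theta_n,\sin\theta_n),\qquad\mathbf v=d\cdot(1-iS,\,S).
$$
The vector $\mathbf v$ is bounded analytic. On the positive axis it equals $d\,e^{-i\eta}(\cos\eta,\sin\eta)$. So $\mathbf c_m\cdot\mathbf v(\omega_m)=0$ for all $m$, and $\boldsymbol\tau\cdot\mathbf v(\omega_n)\ne0$.

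The matrix in 5.9 is the Gram matrix of the independent functions $\mathbf c_m/(\omega+\omega_m)$, so it is invertible. Eq. 5.9 says that
$$
\mathbf v_N(\omega)=\frac{\boldsymbol\tau}{\omega+\omega_n}-\sum_{m=1}^N\frac{x_m\mathbf c_m}{\omega+\omega_m}
$$
is the projection of its first term onto the orthogonal complement of those functions. Hence
$$
\boldsymbol\tau\cdot\mathbf v_N(\omega_n)=\|\mathbf v_N\|^2\le\frac1{2\omega_n}.
$$
For every $N$ the complement contains $\mathbf v/(\omega+1)$, which is not orthogonal to $\boldsymbol\tau/(\omega+\omega_n)$. So $\|\mathbf v_N\|$ is also bounded away from zero.

Consider the determinant
$$
F_N=(\mathbf c_n\cdot\mathbf v_N)(\boldsymbol\tau\cdot\mathbf v)-(\boldsymbol\tau\cdot\mathbf v_N)(\mathbf c_n\cdot\mathbf v).
$$
Its $H^2$ norm is bounded uniformly in $N$. It vanishes at $\omega_1,\dots,\omega_N$, where the two vectors are parallel. The ratio 5.10 is $\mathbf c_n\cdot\mathbf v_N'/\boldsymbol\tau\cdot\mathbf v_N$ at $\omega_n$, so
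$$
F_N'(\omega_n)=\|\mathbf v_N\|^2\;\boldsymbol\tau\cdot\mathbf v(\omega_n)\;\big[\zeta_n^{(N)}+\eta'(\omega_n)\big].
$$

Divide $F_N$ by $\prod_{m\le N}(\omega-\omega_m)/(\omega+\omega_m)$. This preserves the $H^2$ norm, so the quotient at $\omega_n$ is bounded uniformly in $N$. It follows that
$$
\big|\zeta_n^{(N)}+\eta'(\omega_n)\big|\le C_n\prod_{m\le N,\ m\ne n}\frac{|\omega_n-\omega_m|}{\omega_n+\omega_m}\le C_n'\exp\Big(-\frac2{\omega_n}\sum_{m\le N}\omega_m\Big).\tag{5.11}
$$
By Sec. 5.6, this is $O(N^{-2\lambda'/\omega_n})$ for every $\lambda'<\lambda$. The claim is proved.

It remains to apply the spectral theorem to 2.6. The positive eigenvalues contribute the residues 5.5, and their sum converges absolutely by Bessel's inequality. The spectrum in $\omega<0$ contributes $o(1)$ by dominated convergence. The point $\omega=0$ contributes a constant. Restoring 4.4 gives the main result.

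> **Factorization theorem.** For the kernel 2.2–2.3, under assumptions (A)–(C), as $s\to\infty$,
> $$
> \sigma_{AB}(s)=\sum_nZ_n\,r_{A,n}\,r_{B,n}\Big(\frac s{s_0}\Big)^{\omega_n}+\sigma_{AB}^{\rm hid}(s)+\Delta_{AB}+o(1).\tag{5.12}
> $$
> The $\omega_n$ are the positive poles of $q_A/\sin\theta$. The numbers $r_{A,n}$ and $r_{B,n}$ are the residues there of $q_A/\sin\theta$ and $q_B/\sin\theta$. The weights are
> $$
> Z_n=\theta'(\omega_n)+\lim_{N\to\infty}\zeta_n^{(N)} .
> $$
> The sum is therefore determined by the two gluon distributions and the calculable function 3.4. The term $\sigma^{\rm hid}_{AB}$ is the finite, possibly empty, sum 4.4. The constant $\Delta_{AB}$ vanishes unless $0$ is an eigenvalue of $H$.

If $q_A\equiv0$, then $w_A\equiv0$ and 5.12 holds with an empty sum.

As a check, take $W=0$ and $A=B=(0,1,0)$. Then $q_A=1$, and the poles are at $\sin\theta=0$. All $x_m$ vanish, so $Z_nr_{A,n}^2=1/\theta'(\omega_n)$. This is indeed the residue of $\hat\sigma_{AA}=\cot\theta$.

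### *Discussion* 5.13

(i) The theorem is compatible with the independence of the coefficients found in [1]. Add to $H_0$ some decoupled levels with negative eigenvalues. Their couplings to $A$ and $B$ vary any finite number of coefficients of $\ln^ns$ independently, and leave the parton distributions unchanged. After summation, all of this freedom sits in the $o(1)$ term.

(ii) The term $\sigma^{\rm hid}$ cannot be omitted in general, because a decoupled soft level with $\omega>0$ is hidden. However, by 3.7 a hidden state has zero total gluon number $c_\rho+\int e_+f_1\,dt$. In Example 2.7 the off-diagonal kernel is positive, so the leading eigenfunction is positive by the Perron–Frobenius argument. There the leading pole is never hidden.

(iii) Assumption (A) cannot be dropped. A decoupled soft continuum at $\omega>0$ would add an arbitrary superposition of growing powers. A coupling that stays frozen down to $k_\perp=0$ is thus outside the theorem.

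(iv) No evolution in $c$ and no hierarchy of equations is needed. By 4.2, the leading-twist gluon density obeys the homogeneous GLAPD equation with anomalous dimension $\partial_t\ln\Gamma$. The dependence on $s$ in 5.12 is explicit.

(v) Eq. 5.11 assumes exact pole positions. I make no claim about stability under experimental errors.

### *On energy-dependent kernels* 5.14

Collinear improvement makes the kernel depend on $\omega$ [6], [14]. The uniqueness statement extends to this case.

Work in the disc with diameter $(0,\omega_*)$, where $\omega_*<2\kappa-1$. In 2.2 make the replacements
$$
e_\pm=e^{\pm(1+\omega)t/2+\xi_\pm},\qquad L\to\psi(\tfrac{3+\omega}2+\partial_t)+\psi(\tfrac{3+\omega}2-\partial_t)-2\psi(1)-M .
$$
The functions $\xi_\pm(\omega,t)$ and the symmetric form $M(\omega)$ are analytic in the disc and real for real $\omega$. In addition to (A)–(C), assume:

- $\xi_\pm(\omega,0)$ are bounded;
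- $\partial_t\xi_\pm$, $\xi_++\xi_-$, and the forms $M$ and $e^{\kappa t}Me^{-\kappa t}$ on $V$ are uniformly small enough;
- there are no hidden states in $(0,\omega_*)$;
- the hard and the full equations are uniquely solvable somewhere in that interval.

The collinear limit in Eq. (3.1) of [6] has this form, with $\xi_-=-\xi_+=\frac12\ln a+\int_0^t\tilde\gamma\,dt'$, where $\tilde\gamma$ is the non-singular part of the anomalous dimension. I have not checked the smallness conditions for a particular next-to-leading kernel.

*Under these assumptions, $\hat\sigma_{AB}-p_Ap_B\sin\Theta\cos\Theta$ is regular on $(0,\omega_*)$, and $\eta\bmod\pi$ is determined by any one non-zero gluon distribution.*

First let $\xi_\pm=M=0$ and put $x=\delta-\frac{1+\omega}2$. The eigenvalue of the kernel is
$$
2\psi(1)-\psi(1+\omega+x)-\psi(1+x)-\pi\cot\pi x .
$$
On $\operatorname{Re}\delta=\kappa$ one has $0<\kappa-\frac{1+\omega_*}2\le\operatorname{Re}x\le\frac12$, so $\operatorname{Re}\cot\pi x\ge0$. Hence 3.2 holds uniformly in the disc, and it survives the small corrections. The derivation of 5.4 used only 3.2, symmetry, reality and the absence of hidden states. So 5.4 holds, which is the first assertion.

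To count the poles, consider the real form $(\omega-H_0)\oplus T-W$. Its number of negative directions is finite for $\omega>0$. The bumps of Sec. 5.6 show that this number is at least $\mathrm{const}/\omega$ for small $\omega$. It can change only where the form has a null vector, and by 5.4 these points are zeros of $\sin\Theta$.

Each null space is one-dimensional. To see this, note that the map $(u,\beta)\mapsto Tu-\beta e_-$ has index one. Its range is closed and contains every $j$ by 3.1, so it is onto and has a one-dimensional kernel. A null vector $f$, with $\rho=Wf$, gives the element $(f_1-z_\rho,(\rho,y))$ of that kernel. This element is non-zero because $f$ is not hidden.

So the number of negative directions changes by at most one at each zero of $\sin\Theta$. The zeros near $\omega=0$ therefore have a divergent sum. As in Sec. 5.6, so do the poles of $p_A$.

Finally, suppose two infrared sectors give the same $q_A$. The determinant of their two vectors $\mathbf v$ is bounded and analytic in the disc, and vanishes at all these poles. By Blaschke's theorem it vanishes identically, so the two phases agree.

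## *Conclusions* 6

The expansion of [1] in powers of $\ln s$ requires infinitely many constants beyond the parton distributions. In linear BFKL evolution with a running coupling and a confining infrared sector, that freedom does not affect the growth of the cross section, apart from finitely many possible higher-twist poles. The growth is given by 5.12, with weights computed from 5.9–5.10.

Two facts are responsible. The estimate 3.2 reduces the unknown normalization of all Regge residues to a single phase built from bounded analytic functions. Asymptotic freedom is slow enough that $\int^\infty\alpha_s\,d\ln k_\perp^2$ diverges, and so the gluon distribution contains enough poles to fix that phase. The extension to quark exchange and to multi-Pomeron corrections remains open.
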